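\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dvol}{d\mathrm{vol}}

\title[Lens and boundary rigidity for the Heisenberg group]{Lens and boundary rigidity for the Heisenberg group and related contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compactly supported contact sub-Riemannian perturbation of the three-dimensional Heisenberg group is trivial if it does not change the lens data, and that a conformal perturbation is trivial if it does not change the boundary distances. The same holds on the other unimodular solvable groups of dimension three. No smallness assumption is made.
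\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

Let $N$ be a smooth connected manifold of dimension three. A \emph{contact sub-Riemannian structure} on $N$ consists of a contact plane field $D$ and a smooth metric $g$ on $D$. Lengths are measured along \emph{horizontal} curves, i.e., curves tangent to $D$, and they define a distance $d_N$. Locally there is a $1$-form $\theta$, unique up to sign, such that $\ker\theta=D$ and $d\theta|_D$ is an area form for $g$. The density $\dvol:=|\theta\wedge d\theta|$ is the \emph{Popp volume}. We call $N$ \emph{cooriented} if $\theta$ has been chosen globally, and we denote by $T$ the Reeb vector field of $\theta$.

The geodesic flow $\varphi_s$ is the Hamiltonian flow of $H(x,\xi)=\frac12|\xi|_{D_x}|_g^2$ on the \emph{unit cotangent bundle} $U^*N:=\{H=\frac12\}$. The fibers of $\pi\colon U^*N\to N$ are cylinders, so that $U^*N$ has infinite volume even over a compact set.

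\begin{defin}
Let $N_0$ be a complete contact sub-Riemannian $3$-manifold with geodesic flow $\varphi^0_s$. Let $B\subset N_0$ be a compact connected domain with smooth boundary, whose exterior $E:=N_0\setminus B$ is non-empty and connected. A \emph{perturbation of $N_0$ in $B$} is a manifold $N=M\cup E$ obtained by replacing $B$ with a compact connected contact sub-Riemannian manifold $M$ which coincides with $B$ on a collar of $\partial M=\partial B$.
\end{defin}

Neither the topology of $M$ nor its contact plane field is prescribed. We say that $M$ and $B$ have the \emph{same lens data} if, for all $z\in U^*E$ and $s\in\R$,
\begin{equation}
\label{eq:lens}
\varphi_s(z)\in U^*E\ \text{ or }\ \varphi^0_s(z)\in U^*E\quad\Longrightarrow\quad \varphi_s(z)=\varphi^0_s(z).
\end{equation}
For orbits transverse to the boundary, this means that an entering covector has the same exit covector and the same travel time in $M$ as in $B$. Such orbits are dense by Sard's theorem, so \eqref{eq:lens} is the usual notion. The \emph{boundary distance function} $b_M\colon \partial M\times\partial M\to[0,\infty]$ is the infimum of the lengths of the horizontal curves in $M$ with given endpoints.

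Our main examples are the following groups. For $k\in\R$, let $\cos_k$ and $\sin_k$ solve $\cos_k'=-k\sin_k$ and $\sin_k'=\cos_k$, with $\cos_k0=1$ and $\sin_k0=0$. Let $G_k$ be $\R^3_{u,v,t}$ with the orthonormal frame
\begin{equation}
\label{eq:Gk}
\partial_u,\qquad \cos_k(u)\,\partial_v+\sin_k(u)\,\partial_t .
\end{equation}
This frame is left-invariant for a group law on $\R\ltimes\R^2$. Then $G_0$ is the Heisenberg group, $G_1$ is the universal cover of the group of motions of the Euclidean plane, and $G_{-1}$ is the group $\mathrm{Sol}$. The $G_k$ account for all left-invariant contact structures on simply connected unimodular solvable Lie groups of dimension three, see \cite{AB12}. Our first result is that they are lens rigid. By a \emph{ball} we mean a closed Euclidean ball in the coordinates $(u,v,t)$; every compactly supported perturbation is a perturbation in some ball.

\begin{thm}
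\label{theo:lens}
Let $N=M\cup E$ be a perturbation of $G_k$ in a ball $B$. If $M$ and $B$ have the same lens data, then there is a smooth isometry $G_k\to N$ which is the identity on $E$.
\end{thm}

The boundary distance function only records minimizing geodesics, whereas the lens data also record geodesics which spiral through many conjugate points. Within the conformal class, the former is enough.

\begin{thm}
\label{theo:conf}
Let $g$ be the metric of $G_k$, let $B$ be a ball, and let $c\in C^\infty(B,\R_+)$ be equal to $1$ near $\partial B$. If $g$ and $c^2g$ have the same boundary distance function on $B$, then $c\equiv1$.
\end{thm}

For a general perturbation, the boundary distances give a sharp volume inequality.

\begin{thm}
\label{theo:ineq}
Let $N=M\cup E$ be a perturbation of $G_k$ in a ball $B$ such that $b_M=b_B$. Then $\Vol(M)\geq\Vol(B)$. Equality holds if and only if there is a smooth isometry $G_k\to N$ which is the identity on $E$.
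\end{thm}

Our last two results concern curved backgrounds. Let $\Sigma$ be a complete, simply connected, nonpositively curved surface, and let $A$ be a primitive of its area form. The \emph{Sasakian manifold over $\Sigma$} is $\Sigma\times\R_t$ with $\theta=dt-A$ and with the metric of $\Sigma$ lifted to $\ker\theta$.

\begin{thm}
\label{theo:sasaki}
Let $(N_0,g)$ be the Sasakian manifold over $\Sigma$, and let $c\in C^\infty(B,\R_+)$ be equal to $1$ near $\partial B$. If $g$ and $c^2g$ have the same lens data on $B$, then $c\equiv1$.
\end{thm}

Theorems \ref{theo:lens} and \ref{theo:sasaki} rely on the following statement, in which the only assumption on the background is that its Reeb flow has an escape function.

\begin{thm}
\label{theo:vol}
Let $N=M\cup E$ be a perturbation of $N_0$ in $B$. Suppose that $N$ and $N_0$ are cooriented, compatibly on $E$, and that there is $f\in C^\infty(N_0)$ with $Tf>0$ on $B$. If $M$ and $B$ have the same lens data, then $\Vol(M)=\Vol(B)$.
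\end{thm}

Two questions are not settled here. We do not know whether $b_M=b_B$ alone forces equality in Theorem \ref{theo:ineq}. We also assume throughout that the structures agree near the boundary, and do not try to recover their boundary jets from the data.

\subsection{Related results}
In Riemannian geometry, the rigidity of Euclidean domains is due to Michel \cite{Mic81} and Gromov \cite{Gro83}, see also \cite{Cro91}, and it was extended to nearly flat metrics in \cite{BI10}. Simple surfaces are boundary rigid by \cite{PU05}, and higher-dimensional manifolds with a convex foliation are treated in \cite{SUV21}. Rigidity within a conformal class goes back to Mukhometov \cite{Muh81} and Croke \cite{Cro91}. It was recently proved for asymptotically hyperbolic manifolds by Humbert and Mu\~noz-Thon \cite{HM26}. For homogeneous Hamiltonians on $T^*M\setminus 0$, Eptaminitakis and Stefanov \cite{ES26} showed that the lens data determine the Hamiltonian up to a canonical transformation, which need not come from a map of the base.

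In sub-Riemannian geometry, the results that we know of concern the linear problem. Flynn proved that the geodesic X-ray transform is injective on the Heisenberg group \cite{Fly21}, and obtained injectivity and stability on H-type groups \cite{Fly23}. As explained in \cite{Fly21}, conjugate points occur at every scale, which prevents a direct use of the Pestov identity, and by work of Strichartz \cite{Str91} the integrals over horizontal lines alone do not determine a function. Theorem \ref{theo:lens} is the sub-Riemannian counterpart of the Michel--Gromov theorem, and Theorems \ref{theo:conf} and \ref{theo:sasaki} are counterparts of the Mukhometov--Croke theorem. We are not aware of a published global rigidity theorem for the nonlinear sub-Riemannian problem, even for the Heisenberg group.

Finally, a sub-Riemannian Santal\'o formula, on a reduced unit cotangent bundle with compact fibers, is proved in \cite{PRS19}. The spiraling of geodesics around the Reeb flow is described by Melrose's normal form \cite{Mel84} and by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT21}. We use an elementary form of it, which we prove in \S\ref{sec:charge}.

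\subsection{Strategy of the proof}
As in Croke's argument \cite{Cro91}, we prove an equality of volumes and an inequality, and then study the case of equality. Here the two steps use different geodesics, distinguished by the size of the \emph{charge} $h=\xi(T)$.

For the inequality, we send one family of parallel lines through the perturbation. In \S\ref{sec:flows} we show that either kind of data determines the scattering of the geodesics close to these lines. In \S\ref{sec:caustics} we deduce that the family has no caustic, so that it provides global coordinates on $N$. In these coordinates, the Popp density is one of three positive functions whose product is $1$, and the integrals of the other two are determined by the data. The AM-GM inequality then bounds the volume from below in \S\ref{sec:lower}. Bounding a Jacobian by means of the integral of the inverse square of a Jacobi tensor is an idea of Berger and Kazdan \cite[Appendices D and E]{Bes78}, also used by Croke \cite{Cro90} for flat manifolds.

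For the equality, in \S\ref{sec:volumes}, we truncate the unit cotangent bundle at $h\leq R$. The conjugacy given by the lens data changes large charges by a bounded amount, so the Liouville volumes of the truncations agree to leading order as $R\to\infty$. The comparison of volumes along an exhaustion, and the use of AM-GM in place of H\"older's inequality in Croke's argument, appear in \cite{HM26} in the asymptotically hyperbolic setting. The theorems are deduced in \S\ref{sec:rigidity}.

\section{Preliminaries}
We collect here the facts on geodesics which are needed in \S\ref{sec:proofs}. A general reference is \cite{ABB20}.

\subsection{Unit cotangent bundle}
\label{sec:bundle}
Choose locally $\theta$ and an orthonormal frame $(X_1,X_2)$ of $D$ with $d\theta(X_1,X_2)=-1$. Then $[X_1,X_2]=T+a_1X_1+a_2X_2$ for some functions $a_1,a_2$, and $[X_i,T]$ is horizontal. We use coordinates $(\omega,h)$ on the fibers of $U^*N$, defined by
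\[
\xi(X_1)=\cos\omega,\qquad \xi(X_2)=\sin\omega,\qquad \xi(T)=h.
\]
By Hamilton's equations, the generator of the geodesic flow is
\begin{equation}
\label{eq:X}
X=P+hV+Q\,\partial_h,
\end{equation}
where $V=\partial_\omega$ and
\begin{align*}
P&=\cos\omega\,X_1+\sin\omega\,X_2+(a_1\cos\omega+a_2\sin\omega)\,\partial_\omega,\\
Q&=\xi\big(\cos\omega\,[X_1,T]+\sin\omega\,[X_2,T]\big).
\end{align*}
The function $Q$ does not depend on $h$. Its mean in $\omega$ is half the trace of the matrix $g([X_i,T],X_j)$, which vanishes because the flow of $T$ preserves $d\theta$. If $N$ is cooriented, then $h$ is globally defined, and $P,V,Q$ are globally defined on the unit circle bundle $SD$ of $D$.

Suppose that $d_N$ is complete, as is the case for any perturbation of a complete manifold. Then $\varphi_s$ is defined for all times, since $Xh=Q$ is bounded over compact sets. Any two points are joined by a length minimizer. Moreover, since a contact structure has no non-constant abnormal curves, every unit speed minimizer is the projection of an orbit of $\varphi_s$, see \cite[Chapters 3 and 4]{ABB20}. This orbit is determined by any open piece of the curve: the velocity gives $\omega$, and $\dot\omega$ gives $h$ by \eqref{eq:X}.

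The flow preserves the restriction $\lambda$ of the tautological form to $U^*N$, and $\lambda(X)=1$. The \emph{Liouville measure} is
\begin{equation}
\label{eq:liouville}
\mu:=\tfrac12|\lambda\wedge(d\lambda)^2|=\dvol\,d\omega\,dh .
\end{equation}
The last equality holds because $\dvol$ is the density dual to the frame $(X_1,X_2,T)$. Note also that replacing $g$ by $c^2g$ replaces $\theta$ by $c^2\theta$ and $\dvol$ by $c^4\dvol$.

\subsection{Ruled structures}
\label{sec:ruled}
On $\R^3_{u,v,t}$, a prime denotes $\partial_u$.

\begin{defin}
Let $\alpha,\beta$ be smooth functions on an open subset of $\R^3$, such that $\Delta:=\alpha\beta'-\beta\alpha'$ does not vanish. The \emph{ruled structure} with coefficients $(\alpha,\beta)$ is the one with orthonormal frame $\partial_u$, $\Delta^{-1}(\alpha\partial_v+\beta\partial_t)$. The lines on which $(v,t)$ is constant are its \emph{rulings}.
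\end{defin}

For such a structure,
\begin{equation}
\label{eq:ruled}
\theta=\alpha\,dt-\beta\,dv,\qquad \dvol=|\Delta|\,du\,dv\,dt,\qquad 2H=p_u^2+\Big(\frac{\alpha p_v+\beta p_t}{\Delta}\Big)^2 .
\end{equation}
The rulings, equipped with the covector $du$, are orbits of the geodesic flow, and every horizontal curve satisfies $|\dot u|\leq|\dot\gamma|_g$.

The group $G_k$ is ruled, with $(\alpha,\beta)=(\cos_ku,\sin_ku)$ and $\Delta=\cos_k^2+k\sin_k^2=1$. Its Reeb field is $T=-k\sin_k(u)\partial_v+\cos_k(u)\partial_t$, so that
\begin{equation}
\label{eq:escape}
T(t\cos_ku-v\sin_ku)=1 .
\end{equation}
The Sasakian manifold over $\Sigma$ is ruled in many ways. Given a geodesic $\gamma$ of $\Sigma$, take Fermi coordinates along a geodesic orthogonal to $\gamma$. They are global since the curvature is nonpositive. The metric reads $du^2+j^2dv^2$ with $j>0$, and we may assume that $dA=j\,du\wedge dv$. After adding a function of $(u,v)$ to $t$, we have $\theta=dt-\beta\,dv$ with $\beta'=j$. This is a ruled structure on $\R^3$ with $\alpha=1$ and $\Delta=j$, and the horizontal lifts of $\gamma$ are among its rulings.

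\begin{lemma}
\label{lem:variation}
Consider a ruled structure defined near the segment $[-L,L]\times\{(v,t)\}$, and fix $(\xi,\eta)\in\R^2$. Let $z_\eps$ be the unit covector at $(-L,v,t)$ with $(p_v,p_t)=\eps(\xi,\eta)$ and $p_u>0$. Along the geodesic of length $2L$ issued from $z_\eps$, the function $\xi v+\eta t$ changes by
\[
\eps\int_{-L}^L\Big(\frac{\alpha\xi+\beta\eta}{\Delta}\Big)^2(u,v,t)\,du+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Put $w=(\alpha p_v+\beta p_t)/\Delta$. By \eqref{eq:ruled}, the derivative of $(p_v,p_t)$ along the orbit is $O(p_v^2+p_t^2)$, so $(p_v,p_t)=\eps(\xi,\eta)+O(\eps^2)$. Hence $\dot u=\sqrt{1-w^2}=1+O(\eps^2)$, while $(\dot v,\dot t)=w(\alpha,\beta)/\Delta=O(\eps)$. It remains to integrate $\xi\dot v+\eta\dot t$.
\end{proof}

\subsection{Geodesics of large charge}
\label{sec:charge}
The next lemma says that a large charge is almost conserved for the time needed to drift a bounded distance along the Reeb flow.

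\begin{lemma}
\label{lem:charge}
Let $N$ be complete and cooriented, and let $\Omega\subset N$ be compact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $C_1>0$ there are $C_2,h_0>0$ with the following property. If $h(z)\geq h_0$, if $|s|\leq C_1h(z)$, and if the orbit segment from $z$ to $\varphi_s(z)$ lies over $\Omega$, then $|h(\varphi_s(z))-h(z)|\leq C_2$.
\item If $Tf\geq1$ on $\Omega$ for some $f\in C^\infty(N)$, then there are $C_1,h_0>0$ such that, whenever $h(z)\geq h_0$, one has $\pi(\varphi_{-s}(z))\notin\Omega$ for some $s\in[0,C_1h(z)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the estimates below are uniform on $\pi^{-1}(\Omega)\cap\{h\geq1\}$.

(i) Since $Q$ has zero mean on the fibers of $SD$, there is $q\in C^\infty(SD)$ with $Vq=Q$. Put $I=h-q/h$. By \eqref{eq:X},
\[
XI=-\frac{Pq}{h}+\frac{qQ}{h^2},
\]
so $|XI|\leq C/h$ and $|I-h|\leq C/h$ for some $C$. Assume $h(z)\geq2$. As long as $h\geq h(z)/2$ along the segment, it follows that
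\[
|h-h(z)|\leq 2CC_1+4C/h(z)\leq 2C(C_1+1)=:C_2.
\]
If $h(z)>2C_2$, then by continuity $h$ never reaches $h(z)/2$, and (i) follows.

(ii) Put $f_1=Pf=\cos\omega\,X_1f+\sin\omega\,X_2f$ and $f_2=Vf_1$, so that $Vf_2=-f_1$. The mean of $Pf_2$ in $\omega$ is
\[
\tfrac12\big(X_1X_2f-X_2X_1f-a_1X_1f-a_2X_2f\big)=\tfrac12Tf .
\]
Thus there is $f_3\in C^\infty(SD)$ with $Vf_3=\frac12Tf-Pf_2$. For $F=f+f_2/h+f_3/h^2$, we obtain from \eqref{eq:X} that
\[
F=f+O(h^{-1}),\qquad XF=\frac{Tf}{2h}+O(h^{-2}).
\]
Let $m=1+\max_\Omega|f|$ and $C_1=17m$. Suppose that $\varphi_{-s}(z)$ lies over $\Omega$ for all $s\in[0,C_1h(z)]$. If $h(z)$ is large enough, then (i) gives $h(z)/2\leq h\leq2h(z)$ on this segment, and therefore $|F|\leq m$ and $XF\geq1/(8h(z))$ on it. So $F$ varies by at least $17m/8>2m$, which is impossible.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}
In \S\ref{sec:flows} and \S\ref{sec:caustics}, the background $N_0$ is $\R^3$ with a complete ruled structure, whose coefficients $(\alpha_0,\beta_0)$ satisfy $\Delta_0>0$. We let $N=M\cup E$ be a perturbation of $N_0$ in $B$, and we assume that one of the following holds:
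\begin{enumerate}[label=(\alph*)]
\item $M$ and $B$ have the same lens data;
\item $N_0=G_k$, $B$ is a ball, and $b_M=b_B$.
\end{enumerate}
Fix $L$ with $B\subset\{|u|<L\}$, and let $\iota(v,t)\in U^*E$ be the covector $du$ at the point $(-L,v,t)$. We follow the rulings into $N$ by setting
\begin{equation}
\label{eq:Psi}
\zeta(u,v,t):=\varphi_{u+L}(\iota(v,t))\in U^*N,\qquad \Psi:=\pi\circ\zeta\colon\R^3\to N .
\end{equation}

\subsection{Comparing the two flows near the rulings}
\label{sec:flows}

\begin{lemma}
\label{lem:flows}
One has $\varphi_{2L}=\varphi^0_{2L}$ in a neighborhood of each $\iota(v,t)$. Moreover, for every $x\in E$, $\zeta(x)$ is the covector $du$ at $x$. In particular, $\Psi$ is the identity on $E$.
\end{lemma}

\begin{proof}
In case (a), both assertions are instances of \eqref{eq:lens}. Assume (b).

We first check that $d_N=d_{N_0}$ on $E\times E$. Let $\gamma$ be a horizontal curve in $N$ with endpoints in $E$. By compactness, only finitely many of its excursions into the interior of $M$ leave the collar shared by $M$ and $B$. Since $b_M=b_B$, each of them can be replaced by a curve in $B$ with the same endpoints, whose length is larger by an arbitrarily small amount at most. The rest of $\gamma$ lies in the part common to $N$ and $N_0$. Hence $d_{N_0}\leq d_N$ on $E\times E$, and the reverse inequality is symmetric.

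Let $z$ be close to $\iota(v,t)$, and let $\gamma(s)=\pi(\varphi^0_s(z))$ for $s\in[-1,2L+1]$. We claim that $\gamma$ is minimizing in $G_k$. The momenta $p_v,p_t$ are constant along the orbit, and they are small. Thus
\[
S=p_vv+p_tt+\int_0^u\sqrt{1-(p_v\cos_k\tau+p_t\sin_k\tau)^2}\,d\tau
\]
is smooth on the slab $\{|u|<3L+4\}$. Its horizontal gradient has norm $1$, and $\gamma$ is an integral curve of this gradient. Any horizontal curve of length at most $2L+2$ issued from $\gamma(-1)$ stays in the slab, so the claim follows.

The arcs $\gamma([-1,0])$ and $\gamma([2L,2L+1])$ lie in $E$. Join them by a minimizer of $N$ from $\gamma(0)$ to $\gamma(2L)$, which has length $2L$. The resulting curve has length $2L+2=d_N(\gamma(-1),\gamma(2L+1))$, so it is a minimizer of $N$. By \S\ref{sec:bundle}, it is the projection of an orbit of $\varphi_s$, and this orbit agrees with $\varphi_s^0(z)$ over both arcs. Hence $\varphi_{2L}(z)=\varphi_{2L}^0(z)$.

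In particular, $\zeta=du$ on both planes $\{u=\pm L\}$. Since $B$ is convex, each $x\in E$ is joined to one of these planes by a segment of a ruling contained in $E$, along which the two flows agree. This proves the second assertion.
\end{proof}

\subsection{Excluding caustics}
\label{sec:caustics}
In this subsection, we show that $\Psi$ puts the unknown structure in ruled form.

\begin{prop}
\label{prop:ruled}
The map $\Psi\colon\R^3\to N$ is a diffeomorphism, and $\Psi(B)=M$. It pulls the structure of $N$ back to a ruled structure, whose coefficients satisfy $\Delta>0$ on $\R^3$ and $(\alpha,\beta)=(\alpha_0,\beta_0)$ on $E$. On every ruling,
\begin{equation}
\label{eq:twist}
\int_{-L}^L\frac{\alpha^2}{\Delta^2}\,du=\int_{-L}^L\frac{\alpha_0^2}{\Delta_0^2}\,du,\qquad
\int_{-L}^L\frac{\beta^2}{\Delta^2}\,du=\int_{-L}^L\frac{\beta_0^2}{\Delta_0^2}\,du .
\end{equation}
\end{prop}

\begin{proof}
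We begin by defining $\alpha$ and $\beta$ on all of $\R^3$, including at possible singular points of $\Psi$. The form $\theta$ of $N$ is defined up to sign, but $\R^3$ is simply connected, so $\Psi^*\theta$ can be chosen globally. Since $E$ is connected, we can arrange that it equals $\alpha_0dt-\beta_0dv$ on $E$. It vanishes on $\partial_u$, because $u\mapsto\Psi(u,v,t)$ is horizontal. Therefore
\[
\Psi^*\theta=\alpha\,dt-\beta\,dv,\qquad \Psi^*(\theta\wedge d\theta)=-\Delta\,du\wedge dv\wedge dt,
\]
for some $\alpha,\beta\in C^\infty(\R^3)$, where $\Delta=\alpha\beta'-\beta\alpha'$. In particular, $\Psi$ is a local diffeomorphism exactly where $\Delta\neq0$.

On the set $\{\Delta\neq0\}$, the pulled-back structure is the ruled one with coefficients $(\alpha,\beta)$. Indeed, $\iota^*\lambda=0$, the flow preserves $\lambda$, and $\lambda(X)=1$. Hence $\zeta^*\lambda=du$, which says that $\Psi$ pulls the covector $\zeta$ back to $du$. The horizontal vector dual to $\zeta$ is the velocity $d\Psi(\partial_u)$. So $\partial_u$ is a unit horizontal vector, and a unit horizontal vector $Y$ orthogonal to it satisfies $du(Y)=0$. The conditions $\Psi^*\theta(Y)=0$ and $|\Psi^*d\theta(\partial_u,Y)|=1$ then give $Y=\pm\Delta^{-1}(\alpha\partial_v+\beta\partial_t)$.

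Let $\mathcal G\subset\R^2$ be the set of $(v,t)$ such that $\Delta(u,v,t)>0$ for all $u$. Since $\Delta=\Delta_0>0$ outside the compact set $B$, the set $\mathcal G$ is open and non-empty. Let $(v,t)\in\mathcal G$, and consider the covectors $z_\eps$ of Lemma \ref{lem:variation}. The map $\Psi$ sends the geodesic of the pulled-back structure issued from $z_\eps$ to the geodesic of $N$ issued from $z_\eps$, and $\Psi$ is the identity near the endpoints. By Lemma \ref{lem:flows}, the structures with coefficients $(\alpha,\beta)$ and $(\alpha_0,\beta_0)$ thus give the same endpoint at time $2L$. Lemma \ref{lem:variation}, with $(\xi,\eta)=(1,0)$ and $(0,1)$, shows that \eqref{eq:twist} holds for $(v,t)\in\mathcal G$.

We now show that $\mathcal G$ is closed. Let $K\subset\R^2$ be compact. On $[-L,L]\times K$ we have
\[
|\Delta'|=|\alpha\beta''-\beta\alpha''|\leq C_K(\alpha^2+\beta^2)^{1/2}.
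\]
For $(v,t)\in\mathcal G\cap K$, the Cauchy--Schwarz inequality and \eqref{eq:twist} give
\[
\int_{-L}^L|(\log\Delta)'|\,du\leq C_K\Big(2L\int_{-L}^L\frac{\alpha_0^2+\beta_0^2}{\Delta_0^2}\,du\Big)^{1/2}.
\]
The right-hand side is bounded on $K$, and $\Delta=\Delta_0$ at $u=-L$. So $\Delta$ is bounded below by a positive constant on $[-L,L]\times(\mathcal G\cap K)$. This proves that $\mathcal G$ is closed, and hence that $\mathcal G=\R^2$.

Thus $\Psi$ is a local diffeomorphism. It is proper because it is the identity outside $B$, so it is a covering of the connected manifold $N$. A point of $E$ outside the compact set $\Psi(B)$ has exactly one preimage. Hence $\Psi$ is a diffeomorphism, and $\Psi(B)=N\setminus E=M$.
\end{proof}

\subsection{Comparing the volumes}
\label{sec:volumes}
This subsection does not use the two previous ones.

\begin{proof}[Proof of Theorem \ref{theo:vol}]
Let $\mathcal O_0\subset U^*N_0$ and $\mathcal O\subset U^*N$ be the open sets of covectors whose orbit meets $U^*E$. For $z\in\mathcal O_0$, choose $s$ with $\varphi^0_{-s}(z)\in U^*E$ and set
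\[
W(z):=\varphi_s(\varphi^0_{-s}(z)).
\]
By \eqref{eq:lens}, this does not depend on $s$, and exchanging the two flows gives an inverse. Hence $W\colon\mathcal O_0\to\mathcal O$ is a diffeomorphism. It conjugates the flows, preserves $\lambda$ and therefore $\mu$, and is the identity on $U^*E$. Consequently, it maps the part of $\mathcal O_0$ over $B$ onto the part of $\mathcal O$ over $M$.

We claim that there are $h_0,C>0$ such that $Z:=\pi^{-1}(B)\cap\{h\geq h_0\}$ is contained in $\mathcal O_0$ and
\begin{equation}
\label{eq:hW}
|h(W(z))-h(z)|\leq C\qquad\text{for all } z\in Z .
\end{equation}
After rescaling $f$, we have $Tf\geq1$ on a compact neighborhood $\Omega_0$ of $B$. Let $\Omega=M\cup(\Omega_0\setminus B)\subset N$. Take $z$ over $B$ with $h(z)$ large, and let $s>0$ be the first time at which $z_1:=\varphi^0_{-s}(z)$ lies over $\partial\Omega_0\subset E$. By Lemma \ref{lem:charge} in $N_0$, this time exists, $s\leq C_1h(z)$, and $|h(z_1)-h(z)|\leq C_2$. In particular $s\leq2C_1h(z_1)$. The charge of $z_1$ is the same in $N$ and in $N_0$, since the coorientations agree on $E$. For $0\leq\tau\leq s$, the covector $\varphi_\tau(z_1)=W(\varphi^0_\tau(z_1))$ lies over $\Omega$. Lemma \ref{lem:charge}(i) in $N$ then bounds $|h(W(z))-h(z_1)|$, and the claim follows.

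Next, we show that $W(Z)$ contains $Z':=\pi^{-1}(M)\cap\{h>h_0+C\}$. By \eqref{eq:hW}, the map $W|_Z$ is proper, so $W(Z)$ is closed. If $z\in Z$ and $W(z)\in Z'$, then $h(z)>h_0$. Hence $Z$ is a neighborhood of $z$ in $\pi^{-1}(B)$, and $W(Z)$ is a neighborhood of $W(z)$ in $\pi^{-1}(M)$. So $W(Z)\cap Z'$ is open and closed in $Z'$, and it is non-empty by \eqref{eq:hW}. As $Z'$ is connected, $Z'\subset W(Z)$.

Together with \eqref{eq:hW}, this gives, for large $R$,
\begin{align*}
\pi^{-1}(M)\cap\{h_0+C<h\leq R-C\}&\subset W(Z\cap\{h\leq R\})\\
&\subset\pi^{-1}(M)\cap\{h_0-C\leq h\leq R+C\}.
\end{align*}
Taking Liouville measures and using \eqref{eq:liouville}, we get
\[
(R-h_0-2C)\Vol(M)\leq(R-h_0)\Vol(B)\leq(R-h_0+2C)\Vol(M).
\]
We conclude by dividing by $R$ and letting $R\to\infty$.
\end{proof}

\subsection{Bounding the volume from below}
\label{sec:lower}
We return to the setting of Proposition \ref{prop:ruled}, now with $N_0=G_k$. The weight $\kappa$ below will be either $1$ or the inverse of the conformal factor.

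\begin{prop}
\label{prop:lower}
Let $N_0=G_k$, and assume \textup{(a)} or \textup{(b)}. Let $\kappa\in C^\infty(N,\R_+)$ be equal to $1$ on $E$ and satisfy
\begin{equation}
\label{eq:kappa}
\int_{-L}^L\kappa(\Psi(u,v,t))\,du\geq2L\qquad\text{for all }(v,t)\in\R^2 .
\end{equation}
Then $\int_M\kappa^4\,\dvol\geq\Vol(B)$. If equality holds, then $\kappa\equiv1$ and $\Psi\colon G_k\to N$ is an isometry.
\end{prop}

\begin{proof}
We identify $N$ with $\R^3$ by means of $\Psi$, and write $dx=du\,dv\,dt$, which is the Popp volume of $G_k$.

The first step is to find polar coordinates for $(\alpha,\beta)$ adapted to the curve $(\cos_k,\sin_k)$. Let $\psi_0(u)$ be a continuous argument of the vector $(\cos_ku,\sin_ku)\in\R^2$. It satisfies $\psi_0'>0$, since $\Delta_0=1$. The vector $(\alpha,\beta)$ does not vanish, because $\Delta>0$, so it has a continuous argument $\psi$ on $\R^3$. As $E$ is connected, we may assume that $\psi=\psi_0$ on $E$, and in particular for $|u|\geq L$. Since $\psi'=\Delta/(\alpha^2+\beta^2)>0$, the function $\psi$ takes its values in the range of $\psi_0$. With $\sigma:=\psi_0^{-1}\circ\psi$, we can therefore write
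\[
(\alpha,\beta)=r\,(\cos_k\sigma,\sin_k\sigma),
\]
where $r>0$ and $\sigma$ are smooth, and $(r,\sigma)=(1,u)$ on $E$. Then $\Delta=r^2\sigma'$ and $\alpha^2+k\beta^2=r^2$. In particular $\sigma'>0$, and
\begin{equation}
\label{eq:product}
\Delta\cdot\frac{r^2}{\Delta^2}\cdot\sigma'=1 .
\end{equation}

Adding the first identity of \eqref{eq:twist} to $k$ times the second gives $\int_{-L}^Lr^2\Delta^{-2}du=2L$ on every ruling. We also have $\int_{-L}^L\sigma'du=2L$. The functions $r^2/\Delta^2$, $\sigma'$ and $\kappa$ are equal to $1$ outside $B$. Integrating over $(v,t)$ and using \eqref{eq:kappa}, we obtain
\begin{equation}
\label{eq:integrals}
\int_B\frac{r^2}{\Delta^2}\,dx=\int_B\sigma'\,dx=\Vol(B),\qquad \int_B\kappa\,dx\geq\Vol(B).
\end{equation}
By \eqref{eq:product} and the AM-GM inequality for four terms,
\begin{equation}
\label{eq:AMGM}
\kappa^4\Delta+\frac{r^2}{\Delta^2}+\sigma'+1-4\kappa\geq0 .
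\end{equation}
Since $\dvol=\Delta\,dx$, it follows from \eqref{eq:integrals} that
\[
\int_M\kappa^4\,\dvol-\Vol(B)\geq\int_B\Big(\kappa^4\Delta+\frac{r^2}{\Delta^2}+\sigma'+1-4\kappa\Big)dx\geq0 .
\]

If the left-hand side vanishes, then \eqref{eq:AMGM} is an equality on $B$, so that $\kappa^4\Delta=r^2/\Delta^2=\sigma'=1$. By \eqref{eq:product}, $\Delta=1$, and hence $\kappa=r=1$. Finally $\sigma=u$, since $\sigma'=1$ and $\sigma=u$ on $E$. Thus $(\alpha,\beta)=(\cos_ku,\sin_ku)$, which means that $\Psi$ is an isometry.
\end{proof}

\subsection{Obtaining rigidity}
\label{sec:rigidity}
We can now prove the remaining theorems.

\begin{proof}[Proof of Theorem \ref{theo:ineq}]
Assumption (b) holds, and $\kappa\equiv1$ satisfies \eqref{eq:kappa}. Proposition \ref{prop:lower} gives $\Vol(M)\geq\Vol(B)$, and shows that in case of equality $\Psi$ is an isometry. It is the identity on $E$ by Lemma \ref{lem:flows}. Conversely, such an isometry maps $B$ onto $M$ and preserves the Popp volume.
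\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lens}]
Assumption (a) holds. By Proposition \ref{prop:ruled}, the form $\alpha\,dt-\beta\,dv$ defines a coorientation of $N$ which agrees with that of $G_k$ on $E$. In view of \eqref{eq:escape}, Theorem \ref{theo:vol} applies and gives $\Vol(M)=\Vol(B)$. This is the case of equality in Proposition \ref{prop:lower} with $\kappa\equiv1$, so $\Psi$ is the required isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:conf}]
Extend $c$ by $1$, and let $N$ be $\R^3$ with the metric $c^2g$, so that (b) holds. Take $\kappa=1/c$. The curve $u\mapsto\Psi(u,v,t)$ has unit speed for $c^2g$, so the integral in \eqref{eq:kappa} is its length for $g$. This length is at least $2L$, because the curve joins $\{u=-L\}$ to $\{u=L\}$. The Popp volume of $c^2g$ is $c^4dx$, and therefore
\[
\int_M\kappa^4\,\dvol=\int_Bdx=\Vol(B).
\]
By Proposition \ref{prop:lower}, $\kappa\equiv1$.
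\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sasaki}]
Extend $c$ by $1$, and let $\dvol$ be the Popp volume of $g$. The Reeb field of $N_0$ is $\partial_t$, so Theorem \ref{theo:vol} applies with $f=t$ and gives
\begin{equation}
\label{eq:c4}
\int_B(c^4-1)\,\dvol=0 .
\end{equation}
Let $\tilde\gamma$ be a horizontal lift of a geodesic of $\Sigma$. By \S\ref{sec:ruled}, there are coordinates in which $N_0$ is ruled and $\tilde\gamma$ is a ruling, and assumption (a) holds in these coordinates. By Proposition \ref{prop:ruled}, the function $u\circ\Psi^{-1}$ is $1$-Lipschitz for $c^2g$, and it equals $u$ on $E$. The segment $|u|\leq L$ of $\tilde\gamma$ thus has length at least $2L$ for $c^2g$, that is,
\begin{equation}
\label{eq:xray}
\int_\R\big(c(\tilde\gamma(s))-1\big)\,ds\geq0 .
\end{equation}
The measure $\dvol$ is the product of the area of $\Sigma$ and $dt$. Put $\bar c=\int_\R(c-1)\,dt\in C_c^\infty(\Sigma)$. The horizontal lifts of a geodesic $\gamma$ are the translates in $t$ of any one of them, so integrating \eqref{eq:xray} over these translates gives $\int_\gamma\bar c\geq0$. Santal\'o's formula, on a geodesic disc of $\Sigma$ containing the support of $\bar c$, expresses $\int_\Sigma\bar c$ as the integral of $\gamma\mapsto\int_\gamma\bar c$ against a positive measure. Hence $\int_B(c-1)\,\dvol\geq0$. Combining this with \eqref{eq:c4}, we find
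\[
\int_B(c^4+3-4c)\,\dvol\leq0 .
\]
By the AM-GM inequality, the integrand is non-negative and vanishes only where $c=1$. Therefore $c\equiv1$.
\end{proof}

\end{document}
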